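\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\psido}{$\Psi$DO}
\numberwithin{equation}{section}

\begin{document}
\title{The Complete Singularities of the Green Functions of the Conformal Powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

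\begin{abstract}
We determine to all orders the diagonal singularities of the Green functions of the conformal powers of the Laplacian, in every dimension $n\geq 3$ and for every complex exponent. They are given by an explicit series in the geodesic distance and the Hadamard coefficients of the Fefferman-Graham ambient metric. Ponge's formula for the logarithmic singularity is the diagonal value of one coefficient of this series. As an application, we show that the Green function of the conformal power of order $n-2$ is free of logarithms exactly when the metric is locally conformally flat, unless $n=4$. We also treat vector bundles and the odd conformal powers of the Dirac operator.
\end{abstract}

\maketitle

\section*{Introduction}
Fefferman's program~\cite{Fe} asks for a description of the singularity of the Bergman kernel that is as geometric as the description of the heat kernel in Riemannian geometry. Its conformal counterpart led to the ambient metric of Fefferman-Graham~\cite{FG}, and then to the conformal powers $P_z$ of the Laplacian. For integer $z$ these are the operators of Graham-Jenne-Mason-Sparling~\cite{GJMS}, and for other exponents they come from scattering theory~\cite{GZ}. It is natural to ask for a geometric description of the singularities of their Green functions.

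The first logarithmic coefficient is well understood. Parker-Rosenberg~\cite{PR} computed it for the Yamabe operator in dimension at most $8$, and Ponge~\cite{Po1} showed in general that it is a local conformal invariant. The main theorem of~\cite{Po2} identifies this invariant. If $k>0$ and $\frac n2-k\in\N_0$, it is $2\Gamma(k)^{-1}(4\pi)^{-n/2}$ times the heat invariant of weight $n-2k$ of the ambient metric. The other terms have been studied by solving recursively in conformal normal coordinates; see~\cite{LP} for the Yamabe operator and~\cite{MP,GKW} for the GJMS operators. In the physics literature, Parisini-Skenderis-Withers~\cite{PSW} observed that the ambient geodesic distance is conformally covariant, and proposed it, together with contractions of the ambient curvature, as a building block for two-point functions. To our knowledge, no closed formula for the whole singularity was known on a general conformal manifold.

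Our main result (Theorem~\ref{thm:main}) is such a formula. For every $z\in\C$, the Green function of $P_z$ has the expansion
\[
G_z(x,y)\sim \frac{(4\pi)^{-\frac n2}}{\Gamma(z)}\sum_{j\geq 0}\Gamma\Big(\frac n2-z-j\Big)\,\sigma(x,y)^{z+j-\frac n2}\,\tu_j(x,y)
\]
modulo smooth functions, where finite parts are taken at the poles of the Gamma function. Here $4\sigma$ is the squared geodesic distance of the ambient metric and the $\tu_j$ are its Hadamard coefficients, all restricted to the null cone. The formula gives every singular term, off the diagonal as well as on it, and there is no relation between $z$ and $n$. It holds to infinite order even when $n$ is even and the ambient metric is obstructed. In fact it needs no Einstein condition, and so it also gives the complete singularity of the scattering matrix of any even asymptotically hyperbolic metric.

The theorem of~\cite{Po2} follows at once, and so does its extension to all weights in odd dimension (Corollary~\ref{cor:log}). The off-diagonal terms carry new geometric information. For the operator $P_{\frac n2-1}$, the invariant of~\cite{Po2} vanishes for every metric. Nevertheless, we show that if $n\neq4$, then its Green function is free of logarithms only for locally conformally flat metrics (Theorem~\ref{thm:rigid}). This applies to the Paneitz operator in dimension $6$ and to $P_{1/2}$ in dimension $3$. The corresponding statement for the Yamabe operator fails in every even dimension $n\geq4$ except $n=6$.

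The proof rests on one observation. The heat equation on the ambient space retains the projective symmetry of the Euclidean heat equation (cf.~\cite{Ni}). This forces the Hadamard coefficients to be homogeneous in each variable separately. It follows that the formal ambient heat kernel with pole on the null cone is harmonic, up to a Gaussian factor. Its Mellin transform in time is then a parametrix for the Poisson kernel of the scattering problem. This replaces the invariant theory and the reduction to Ricci-flat metrics outlined in~\cite{Po2}. The heat kernel used here is not that of the holographic Laplacian, which was studied by Juhl~\cite{Ju}.

Extensions to spinors, differential forms and CR structures were proposed in~\cite{Po2}. We obtain the complete singularities for the odd conformal powers of the Dirac operator and for the GJMS operators with values in tractor bundles. We do not treat the Branson-Gover operators on forms or the CR case.

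Sections~\ref{sec:Hadamard} and~\ref{sec:ambient} collect what we need about Hadamard coefficients, the ambient metric and scattering theory. In Section~\ref{sec:hom}, we prove the homogeneity of the ambient Hadamard coefficients. Section~\ref{sec:main} contains the main theorem and its applications, and Section~\ref{sec:proof} contains its proof. Vector bundles and spinors are the subject of Section~\ref{sec:Dirac}.

\section{Hadamard Coefficients and Heat Invariants}\label{sec:Hadamard}
Consider a Riemannian or Lorentzian manifold of dimension $N$, with Laplacian $\Delta=-\nabla^A\nabla_A$. For $X$ near $Y$, let $c$ be the short geodesic with $c(0)=Y$ and $c(1)=X$, and set $\Lambda(X,Y)=\langle\dot c,\dot c\rangle$. Differential operators always act on the first variable. We have $\nabla\Lambda=2\dot c(1)$ and $|\nabla\Lambda|^2=4\Lambda$. Hence a formal series
\begin{equation}\label{eq:formal}
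\tau^{-\frac N2}e^{-\Lambda/4\tau}\sum_{j\geq0}\tau^jv_j
\end{equation}
is annihilated by $\partial_\tau+\Delta$ if and only if, with $v_{-1}=0$,
\begin{equation}\label{eq:transport}
\tfrac12\langle\nabla\Lambda,\nabla v_j\rangle+\big(j-\tfrac N2-\tfrac14\Delta\Lambda\big)v_j=-\Delta v_{j-1},\qquad j\geq0.
\end{equation}

\begin{proposition}[See~\cite{BGP,Gi,Mo}]\label{prop:Hadamard}
\mbox{}
\begin{enumerate}
\item For fixed $Y$, the system~\eqref{eq:transport} has a unique smooth solution near $Y$ with a prescribed value $v_0(Y)$.
\item The solution with $v_0(Y)=1$ defines smooth functions $u_j(X,Y)$ near the diagonal, called the Hadamard coefficients. They satisfy $u_j(X,Y)=u_j(Y,X)$.
\item The functions $a_{2j}(X)=u_j(X,X)$ are the heat invariants. They are given by the same universal contractions of the curvature and its derivatives in both signatures.
\end{enumerate}
\end{proposition}

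With the convention that spheres have positive scalar curvature $\kappa$, we have
\begin{equation}\label{eq:a4}
a_2=\tfrac16\kappa,\qquad a_4=\tfrac1{180}\big(|R|^2-|\Ric|^2\big)+\tfrac1{72}\kappa^2-\tfrac1{30}\Delta\kappa.
\end{equation}
Let $\approx$ denote equality modulo complete contractions of $R\otimes R\otimes R$ and contractions involving the Ricci tensor. The Bianchi identities give $\langle R,\Delta R\rangle\approx0$. Together with Gilkey's formula for $a_6$ (see~\cite{Gi,Po2}), this yields
\begin{equation}\label{eq:a6}
a_6\approx\tfrac1{560}|\nabla R|^2,\qquad \Delta a_4\approx-\tfrac1{90}|\nabla R|^2.
\end{equation}

\section{The Ambient Metric and the Scattering Matrix}\label{sec:ambient}
Let $(M^n,g)$ be a Riemannian manifold with $n\geq3$. Our results are local, so we assume that $M$ is closed. Given any smooth family of metrics $g_\rho$, $|\rho|<\epsilon$, with $g_0=g$, we call
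\[
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\]
a \emph{pre-ambient metric}. It is a Lorentzian metric on $\tilde\cG=\R_+\times M\times(-\epsilon,\epsilon)$, which has dimension $N=n+2$. Its null cone is $\cG=\{\rho=0\}$, and we identify $x\in M$ with $(1,x,0)$. Objects attached to $\tilde g$ carry a tilde, except for $\Lambda$.

Set $T=t\partial_t$ and $Q=\tilde g(T,T)=2\rho t^2$. Since $\mathcal L_T\tilde g=2\tilde g$ and $\tn Q=2T$, we have $\tn T=\mathrm{Id}$, and so
\begin{equation}\label{eq:sl2}
[\tD,T]=2\tD,\qquad [\tD,Q]=-4T-2N.
\end{equation}
In particular, if $h$ is homogeneous of degree $w$, that is, $Th=wh$, then
\begin{equation}\label{eq:Qp}
\tD(Q^ph)=-4p\big(p+w+\tfrac n2\big)Q^{p-1}h+Q^p\tD h.
\end{equation}
It follows that, for $k\in\N$, the function
\begin{equation}\label{eq:GJMS}
P_kf=\tD^k\big(t^{k-\frac n2}\tilde f(x,\rho)\big)\big|_{t=1,\,\rho=0}
\end{equation}
does not depend on the extension $\tilde f$ of $f\in C^\infty(M)$. This defines a differential operator with the principal symbol of $\Delta_g^k$.

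Fefferman-Graham~\cite{FG} showed that $g_\rho$ can be chosen so that $\Ric(\tilde g)=O(\rho^\infty)$ if $n$ is odd, and $\Ric(\tilde g)=O(\rho^{\frac n2-1})$, with a trace condition at the next order, if $n$ is even. Any such $\tilde g$ is an \emph{ambient metric}. For odd $n$ it is unique to infinite order. For an ambient metric, $P_k$ is the GJMS operator and depends only on $g$, provided that $k\leq\frac n2$ when $n$ is even~\cite{GJMS}.

We shall use three further facts from~\cite{FG}. A locally conformally flat metric has a flat ambient metric. For $n\neq4$, a complete contraction of two or three copies of $\tilde R$ restricts on $M$ to the same contraction of the Weyl tensor $W$. Finally, when $n=3$, the formula for $|\tn\tilde R|^2$ in~\cite[Chapter 9]{FG} (reproduced in~\cite{Po2}) reduces on $M$ to
\begin{equation}\label{eq:Cotton}
|\tn\tilde R|^2=|g_{im}C_{jkl}-g_{jm}C_{ikl}+g_{km}C_{lij}-g_{lm}C_{kij}|^2+16|C|^2=28|C|^2,
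\end{equation}
where $C$ is the Cotton tensor and $|C|^2=C_{ijk}C^{ijk}$.

We return to an arbitrary pre-ambient metric. On $\{\rho<0\}$, the substitution $\rho=-\frac12r^2$, $t=\varsigma/r$ gives
\[
\tilde g=-d\varsigma^2+\varsigma^2g_+,\qquad g_+=r^{-2}\big(dr^2+g_{-r^2/2}\big).
\]
Every even asymptotically hyperbolic metric has this form near its boundary, up to infinite order. We have $\tD=\partial_\varsigma^2+(n+1)\varsigma^{-1}\partial_\varsigma+\varsigma^{-2}\Delta_{g_+}$. Thus, for $v=v(x,\rho)$,
\begin{equation}\label{eq:cone}
\big(\Delta_{g_+}-s(n-s)\big)(r^sv)=r^{s+2}\,\tD(t^{-s}v)\big|_{t=1}.
\end{equation}
Extend $g_+$ to the interior of a compact manifold $Z$ with boundary $M$, replacing $M$ by $M\sqcup M$ if necessary. Let $\dot C^\infty(Z)$ be the space of smooth functions vanishing to infinite order on $M$. We say that $z$ is \emph{admissible} if $\Re z\geq0$, $2z\notin\N_0$, and $\frac14n^2-z^2$ is not an $L^2$-eigenvalue of $\Delta_{g_+}$. There are finitely many such eigenvalues, and they lie in $(0,\frac14n^2)$.

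\begin{proposition}[Mazzeo-Melrose~\cite{MM}, Graham-Zworski~{\cite[\S3]{GZ}}]\label{prop:GZ}
Let $z$ be admissible and set $s=\frac n2+z$.
\begin{enumerate}
\item The operator $\Delta_{g_+}-s(n-s)$ has a continuous right inverse $\dot C^\infty(Z)\to r^sC^\infty(Z)$.
\item For $f\in C^\infty(M)$, this operator annihilates a unique function $r^{n-s}F+r^sH$ with $F,H\in C^\infty(Z)$ and $F|_M=f$. The scattering matrix is defined by $S(s)f=H|_M$.
\item If $\Re z=0$, then $S(s)S(n-s)=1$.
\end{enumerate}
\end{proposition}

For admissible $z$, the conformal power of the Laplacian is
\[
P_z=4^z\,\frac{\Gamma(z)}{\Gamma(-z)}\,S\Big(\frac n2+z\Big).
\]
It is a pseudodifferential operator (\psido) of order $2z$ by~\cite{JS}. For other $z\in\C$, it is defined modulo smoothing operators by analytic continuation of its homogeneous symbols. This continuation exists, satisfies $P_zP_{-z}\equiv1$, and agrees with~\eqref{eq:GJMS} at positive integers (cf.~\cite{GZ,Po2}). Here $\equiv$ denotes equality modulo smoothing operators. We do not assume these three facts, since Section~\ref{sec:proof} reproves them for all pre-ambient metrics.

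\section{The Hadamard Coefficients of the Ambient Metric}\label{sec:hom}
Let $\tilde g$ be a pre-ambient metric. Near the diagonal of $\tilde\cG\times\tilde\cG$, we set
\[
\sigma(X,Y)=\tfrac14\big(\Lambda(X,Y)-Q(X)-Q(Y)\big).
\]

\begin{proposition}\label{prop:hom}
We have $T\sigma=\sigma$ and $T\tu_j=-j\tu_j$. Moreover, for any smooth function $f$ of one variable,
\begin{equation}\label{eq:key}
\tD\big(f(\sigma)\tu_j\big)=f(\sigma)\tD\tu_j+f'(\sigma)\tD\tu_{j-1}-\tfrac14Q(Y)f''(\sigma)\tu_j .
\end{equation}
\end{proposition}

\begin{proof}
Let $q=Q\circ c$. As $\tn T=\mathrm{Id}$, we have $q'=2\langle T,\dot c\rangle$ and $q''=2\Lambda$. Thus $q(0)=q(1)-q'(1)+\Lambda$ and $q'(1)=T\Lambda$, which gives
\begin{equation}\label{eq:TLambda}
T\Lambda=\Lambda+Q(X)-Q(Y).
\end{equation}
It follows that $T\sigma=\sigma$. It also follows that
\[
16|\tn\sigma|^2=|\tn\Lambda-2T|^2=4\Lambda-4T\Lambda+4Q(X)=4Q(Y).
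\]

Next, consider the operator $\mathcal A=\tau^2\partial_\tau+\tau T+\frac N2\tau+\frac14Q$. By~\eqref{eq:sl2},
\[
[\partial_\tau+\tD,\mathcal A]=2\tau(\partial_\tau+\tD),
\]
so $\mathcal A$ preserves the formal solutions of the heat equation. Let $\cK$ be the series~\eqref{eq:formal} with $v_j=\tu_j$. Using~\eqref{eq:TLambda}, we find
\[
\big(\mathcal A-\tfrac14Q(Y)\big)\cK=\tau^{-\frac N2}e^{-\Lambda/4\tau}\sum_{j\geq0}\tau^{j+1}(T+j)\tu_j .
\]
This is a solution of the form~\eqref{eq:formal} with $v_0=0$. It vanishes by Proposition~\ref{prop:Hadamard}, and so $T\tu_j=-j\tu_j$.

Finally, $\frac12\tn\Lambda=2\tn\sigma+T$ and $\tD\Lambda=4\tD\sigma-2N$. Therefore~\eqref{eq:transport} becomes
\[
(\tD\sigma)\tu_j-2\langle\tn\sigma,\tn\tu_j\rangle=\tD\tu_{j-1}.
\]
Combining this with $|\tn\sigma|^2=\frac14Q(Y)$ and the chain rule gives~\eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:Morse}
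Let $X=(1,x,\rho)$ and $Y=(1,y,0)$. In local coordinates and near $\{x=y,\ \rho=0\}$,
\[
4\sigma(X,Y)=b_{ij}(x,\rho,y)(x-y)^i(x-y)^j-2\rho,
\]
where $b$ is a smooth positive-definite symmetric matrix such that $b(y,0,y)=g(y)$.
\end{proposition}

\begin{proof}
We have $4\sigma=\Lambda-2\rho$. The $\rho$-lines are affinely parametrized null geodesics. Hence, at $x=y$, we have $\Lambda=0$ and $\tn\Lambda=2\rho\partial_\rho$, which is orthogonal to each $\partial_{x^i}$. Thus $\Lambda$ vanishes to second order on $\{x=y\}$. Since its Hessian at $X=Y$ is $2\tilde g$, Taylor's formula gives the result.
\end{proof}

\begin{remark}
By symmetry, $\sigma$ and $\tu_j$ are homogeneous in $Y$ as well. Replacing $g$ by $e^{2\Upsilon}g$ while keeping $\tilde g$ fixed replaces the section $\{t=1\}$ of $\cG$ by $\{t=e^\Upsilon\}$. This multiplies $\sigma(x,y)$ by $e^{\Upsilon(x)+\Upsilon(y)}$ and $\tu_j(x,y)$ by $e^{-j(\Upsilon(x)+\Upsilon(y))}$. The first of these two laws appears in~\cite{PSW}.
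\end{remark}

\section{Singularities of the Green Functions and Conformal Flatness}\label{sec:main}
By a Green function of $P_z$ we mean the kernel $G_z(x,y)$ of a parametrix, with respect to the volume density $v_g$. It is unique modulo smooth functions. For $\eta>0$, set
\[
\phi_\lambda(\eta)=\Gamma(-\lambda)\eta^\lambda\quad(\lambda\in\C\setminus\N_0),\qquad
\phi_l(\eta)=\frac{(-\eta)^l}{l!}\Big(\frac{\Gamma'(l+1)}{l!}-\log\eta\Big)\quad(l\in\N_0).
\]
Thus $\phi_l$ is the finite part of $\phi_\lambda$ at $\lambda=l$.

\begin{theorem}\label{thm:main}
Let $\tilde g$ be any pre-ambient metric for $(M^n,g)$, and let $z\in\C$. Near the diagonal, the Green function of $P_z$, which is also the Schwartz kernel of $P_{-z}$, satisfies
\begin{equation}\label{eq:main}
G_z(x,y)\sim\frac{(4\pi)^{-\frac n2}}{\Gamma(z)}\sum_{j\geq0}\phi_{z+j-\frac n2}\big(\sigma(x,y)\big)\,\tu_j(x,y).
\end{equation}
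That is, for every $l\in\N$, the difference between $G_z$ and the sum over $j<J$ is of class $C^l$ once $J$ is large enough.
\end{theorem}

The terms with $\Re z+j>0$ are locally integrable. Each of the finitely many other terms, with its factor $\Gamma(z)^{-1}$, is understood as the distribution obtained by analytic continuation in $z$.

\begin{remark}
Suppose that $n$ is even and $k\leq\frac n2$ is a positive integer. Then~\eqref{eq:main} holds to infinite order for the GJMS operator $P_k$, with any smooth choice of the undetermined part of the ambient metric. This choice affects the individual terms, but it changes their sum only by a smooth function.
\end{remark}

\begin{corollary}\label{cor:log}
Suppose that $m=\frac n2-z\in\N_0$ and $z\notin-\N_0$. Then, modulo smooth functions,
\[
G_z=\frac{(4\pi)^{-\frac n2}}{\Gamma(z)}\Big(\sum_{j<m}(m-j-1)!\,\frac{\tu_j}{\sigma^{m-j}}-V_m\log\sigma\Big),
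\]
where $V_m$ is a smooth function whose Taylor series along the diagonal is
\begin{equation}\label{eq:V}
V_m=\sum_{l\geq0}\frac{(-\sigma)^l}{l!}\,\tu_{m+l}.
\end{equation}
In particular, the coefficient of $-\log|x-y|$ on the diagonal is
\begin{equation}\label{eq:gamma}
\gamma_{P_z}(x)=\frac{2}{\Gamma(z)}(4\pi)^{-\frac n2}\,\ta_{n-2z}(x).
\end{equation}
\end{corollary}

\begin{proof}
Collect the logarithmic terms in~\eqref{eq:main} and use Borel's lemma. The last assertion follows from $\log\sigma=2\log|x-y|+O(1)$.
\end{proof}

For the rest of this section, $\tilde g$ is an ambient metric. For $z>0$, formula~\eqref{eq:gamma} is then the main theorem of~\cite{Po2}. When $n$ is odd, the negative half-integers $z$ account for all the ambient heat invariants of weight greater than $n$.

\begin{example}
Let $n=3$, so that $W=0$. By~\eqref{eq:a6} and~\eqref{eq:Cotton}, we have $\ta_6=\frac1{20}|C|^2$. Hence the logarithmic singularity of the Schwartz kernel of $P_{3/2}$ is
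\[
\gamma_{P_{-3/2}}=\frac{3}{320\pi^2}\,|C|^2 .
\]
\end{example}

We say that $G_z$ is \emph{free of logarithms} if $V_m$ vanishes to infinite order along the diagonal. This means that no logarithm occurs at any order in the expansion of $G_z$ in polar coordinates, so it is a property of $P_z$ alone. When $m=2$ and $n\geq5$, the vanishing of $\gamma_{P_z}$ already implies local conformal flatness, which is presented in~\cite{Po2} as an analogue of Ramadanov's conjecture for the Bergman kernel. When $m=1$, the invariant $\gamma_{P_z}$ is always zero. The full logarithmic coefficient still detects conformal flatness.

\begin{theorem}\label{thm:rigid}
Let $(M^n,g)$ be a Riemannian manifold with $n\geq3$ and $n\neq4$. The Green function of $P_{\frac n2-1}$ is free of logarithms if and only if $g$ is locally conformally flat.
\end{theorem}

\begin{proof}
If $g$ is locally conformally flat, we may take $\tilde g$ to be flat. Then $\tu_j=0$ for $j\geq1$, and so $V_1=0$.

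Conversely, set $k=\frac n2-1$ and fix $x_0\in M$. We work with formal power series on $\tilde\cG\times\tilde\cG$ at $(x_0,x_0)$. The functions $Q_X=Q(X)$ and $Q_Y=Q(Y)$ are part of a coordinate system there. Since $\sigma(x_0,x_0)=0$, the sum~\eqref{eq:V} defines a power series $V_m(X,Y)$. It is symmetric, and homogeneous of degree $-m$ in each variable. Applying~\eqref{eq:key} term by term and using $\sigma(X,X)=-\frac12Q$, we get
\begin{gather}
\tD V_1=-\tfrac14Q_YV_3,\label{eq:DV}\\
V_1(X,X)=\ta_2+\tfrac12Q\,\ta_4+\tfrac18Q^2\ta_6+O(Q^3).\label{eq:Vdiag}
\end{gather}
Assume that $G_k$ is free of logarithms. By homogeneity, $V_1$ vanishes when $Q_X=Q_Y=0$.

Let us restrict to $Q_Y=0$, and suppose that $V_1=Q_X^ph$ there, with $p\geq1$. Then $h$ has degree $-1-2p$ in $X$. By~\eqref{eq:Qp} and~\eqref{eq:DV}, the series $p(k-p)h$ is divisible by $Q_X$. Therefore:
\begin{equation}\label{eq:induct}
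\text{on }\{Q_Y=0\},\text{ if $Q_X^p$ divides $V_1$ and $1\leq p\neq k$, then $Q_X^{p+1}$ divides $V_1$.}
\end{equation}

Suppose that $n\geq5$. As $k\neq1$, it follows from~\eqref{eq:induct} that $V_1$ lies in the ideal $(Q_X^2,Q_Y)$. By symmetry it also lies in $(Q_X,Q_Y^2)$, and so $V_1(X,X)=O(Q^2)$. Since $\Ric(\tilde g)=O(Q^2)$, we have $\ta_2=O(Q^2)$ and $\tD\tilde\kappa=O(Q)$. Thus~\eqref{eq:Vdiag} and~\eqref{eq:a4} give $0=\ta_4(x_0)=\frac1{180}|W(x_0)|^2$.

Suppose now that $n=3$, so that $k=\frac12$ and $\ta_2=0$. Then~\eqref{eq:induct} applies for every $p\geq 1$, and so $V_1$ vanishes on $\{Q_Y=0\}$. By symmetry, $V_1=Q_XQ_Yh$, where $h$ has degree $-3$ in $X$. By~\eqref{eq:Qp} and~\eqref{eq:DV}, we have $2h+Q_X\tD h=-\frac14V_3$, whence $h(x_0,x_0)=-\frac18\ta_6(x_0)$. Inserting this into~\eqref{eq:Vdiag} shows that
\[
\ta_4=Qe,\qquad e(x_0)=2h(x_0,x_0)-\tfrac14\ta_6(x_0)=-\tfrac12\ta_6(x_0).
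\]
The function $\ta_4$ has degree $-4$, so $e$ has degree $-6$. Then~\eqref{eq:Qp} gives $\tD\ta_4=14e=-7\ta_6$ at $x_0$. The cubic contractions of $\tilde R$ vanish at $x_0$, since $W=0$. In view of~\eqref{eq:a6}, we obtain
\[
\tfrac1{90}|\tn\tilde R|^2=\tfrac1{80}|\tn\tilde R|^2\qquad\text{at }x_0 .
\]
Hence $C(x_0)=0$ by~\eqref{eq:Cotton}. As $x_0$ is arbitrary, $g$ is locally conformally flat in both cases.
\end{proof}

\begin{example}
The case $n=4$ is a true exception, as is known from work on self-dual manifolds~\cite{At}. On $\C P^2$ with holomorphic sectional curvature $4$, the Yamabe operator is $\Delta_g+4$. It acts on functions of the distance $d$ as $-\partial_d^2-(3\cot d-\tan d)\partial_d+4$, and so its Green function is $(4\pi^2\sin^2d)^{-1}$.
\end{example}

\begin{example}
Let $n\geq8$ be even, and let $M$ be a compact quotient of $S^3\times H^3\times\R^{n-6}$, where the first two factors have curvature $1$ and $-1$. Then $\kappa=0$, and so $P_1=\Delta_g$. Let $d_1$, $d_2$ and $d$ be the distances in $S^3$, in $H^3$ and in the product. The classical heat kernels of $S^3$ and $H^3$ (see, e.g.,~\cite{CV}) contain the factors $e^{\tau}$ and $e^{-\tau}$, which cancel in the product. Thus
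\[
(4\pi\tau)^{-\frac n2}e^{-d^2/4\tau}\,\frac{d_1}{\sin d_1}\,\frac{d_2}{\sinh d_2}
\]
solves the heat equation near the diagonal. Integrating over $\tau>0$ gives a Green function that is free of logarithms. However, $g$ is not locally conformally flat. Indeed, $W=0$ would force the sectional curvatures of any orthonormal frame to satisfy $K_{12}+K_{34}=K_{13}+K_{24}$. This fails when $e_1,e_2$ are tangent to $S^3$, $e_3$ to $H^3$, and $e_4$ to $\R^{n-6}$.
\end{example}

\begin{remark}
These examples and~\cite{PR} show that $n=6$ is the only even dimension $n\geq4$ in which the absence of logarithms for the Yamabe operator implies local conformal flatness. We do not know the answer for $P_k$ when $k>0$, $k\neq1$, and $\frac n2-k$ is an integer $\geq3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We construct a family of operators $K_z$ with the singularity~\eqref{eq:main}, and then identify it with $P_{-z}$. The argument has six steps.

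We regard $\sigma$ and $\tu_j$ as functions of $(x,\rho,y)\in\mathcal W:=M\times(-\epsilon,0]\times M$ by taking $X=(1,x,\rho)$ and $Y=(1,y,0)$. Set $\mathcal D=\{x=y,\ \rho=0\}$. Fix a neighborhood $\mathcal U$ of $\mathcal D$ in $\mathcal W$ on which these functions are defined and Proposition~\ref{prop:Morse} holds. As $\rho\leq0$, we have $\sigma>0$ on $\mathcal U\setminus\mathcal D$.

Let $\chi\in C_c^\infty(\mathcal U)$ be equal to $1$ near $\mathcal D$. By Borel's lemma, there is a function $A\in C_c^\infty([0,1)_\tau\times\mathcal U)$ whose Taylor series at $\tau=0$ is $\chi\sum\tau^j\tu_j$. For $z\in\C$, define
\[
E=(4\pi\tau)^{-\frac n2}e^{-\sigma/\tau}A,\qquad \Phi_z=\int_0^1\tau^{z-1}E\,d\tau .
\]
The function $\Phi_z$ is smooth on $\mathcal W\setminus\mathcal D$. We shall use the series for the incomplete Gamma function, which states that, for $\lambda\in\C$ and $\eta>0$,
\begin{equation}\label{eq:incomplete}
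\int_0^1\tau^{\lambda-1}e^{-\eta/\tau}d\tau=\phi_\lambda(\eta)+\sum_{i\in\N_0\setminus\{\lambda\}}\frac{(-\eta)^i}{i!\,(\lambda-i)} .
\end{equation}
The last sum is an entire function of $\eta$.

\begin{step}\label{st:harm}
For every $z\in\C$, there is $\Psi_z\in C_c^\infty(\mathcal W)$ such that $\tD(t^{z-\frac n2}\Phi_z)=t^{z-\frac n2-2}\Psi_z$ off $\mathcal D$.
\end{step}

A change of variable gives
\[
t^{z-\frac n2}\Phi_z=\int_0^\infty\tau^{z-1}(4\pi\tau)^{-\frac n2}e^{-t\sigma/\tau}A(\tau/t)\,d\tau .
\]
By Proposition~\ref{prop:hom}, for $t$ near $1$, the values of $\sigma$ and $\tu_j$ at $X=(t,x,\rho)$ are $t\sigma$ and $t^{-j}\tu_j$. Since $Q(Y)=0$, formula~\eqref{eq:key} gives
\[
\tD\big(\tau^je^{-\sigma/\tau}\tu_j\big)=e^{-\sigma/\tau}\big(\tau^j\tD\tu_j-\tau^{j-1}\tD\tu_{j-1}\big),
\]
and the sum over $j$ telescopes. Therefore, at $t=1$,
\[
\tD\big(e^{-t\sigma/\tau}A(\tau/t)\big)=\tau^{-2}e^{-\sigma/\tau}B,
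\]
where $B\in C_c^\infty([0,1)\times\mathcal U)$ vanishes to infinite order at $\tau=0$ near $\mathcal D$. Away from $\mathcal D$, the factor $e^{-\sigma/\tau}$ vanishes to infinite order at $\tau=0$. Hence $e^{-\sigma/\tau}B$ and all its derivatives are $O(\tau^\infty)$, uniformly on $\mathcal W$. Integrating in $\tau$ proves the claim at $t=1$, and homogeneity gives it for all $t$.

\begin{step}\label{st:K}
There is an entire family $K_z$ of classical \psido s on $M$, of order $-2z$ and principal symbol $|\xi|_g^{-2z}$, whose kernel equals $\Gamma(z)^{-1}\Phi_z|_{\rho=0}$ off the diagonal and has the expansion~\eqref{eq:main}. Its homogeneous symbols are entire functions of $z$.
\end{step}

For $f\in C^\infty(M)$, define $U_f(\tau,x,\rho)$ by
\begin{equation}\label{eq:U}
\int_ME(\tau,x,\rho,y)f(y)\,v_g(y)=e^{\rho/2\tau}\,U_f(\tau,x,\rho).
\end{equation}
By Proposition~\ref{prop:Morse}, we may use $\zeta=b^{1/2}(y-x)$ as the variable of integration, and then $4\sigma=|\zeta|^2-2\rho$. Thus $U_f$ is the value at $\zeta=0$ of the Euclidean heat semigroup applied to a test function that depends smoothly on $(\tau,x,\rho)$. It follows that $U_f$ is smooth up to $\tau=0$ and that $U_f(0,x,0)=f(x)$. For $\Re z>0$, we set
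\begin{equation}\label{eq:K}
K_zf(x)=\frac1{\Gamma(z)}\int_0^1\tau^{z-1}U_f(\tau,x,0)\,d\tau .
\end{equation}
Taylor's formula in $\tau$ shows that this extends to an entire function of $z$. For $\Re z>0$ the kernel of $K_z$ is $\Gamma(z)^{-1}\Phi_z|_{\rho=0}$, and off the diagonal this persists for all $z$.

At $\rho=0$ we have, with $|\xi|_b^2=b^{ij}\xi_i\xi_j$,
\[
(4\pi\tau)^{-\frac n2}e^{-\sigma/\tau}=(2\pi)^{-n}(\det b)^{-\frac12}\int e^{i(x-y)\cdot\xi}e^{-\tau|\xi|_b^2}\,d\xi .
\]
Hence $K_z$ is locally given by the amplitude $(\det g(y)/\det b)^{1/2}$ times
\[
\frac1{\Gamma(z)}\int_0^1\tau^{z-1}e^{-\tau|\xi|_b^2}A\,d\tau\ \sim\ \chi\sum_{j\geq0}z(z+1)\cdots(z+j-1)\,\tu_j\,|\xi|_b^{-2z-2j}.
\]
By Watson's lemma, this is an expansion in the sense of symbols, locally uniformly in $z\in\C$. This proves the assertions about the order and the symbols.

Finally, write $A=\chi\sum_{j<J}\tau^j\tu_j+\tau^JA_J$ on $0\leq\tau\leq1$. The contribution of $A_J$ to the kernel is of class $C^l$ when $J>l+\frac n2-\Re z$. By~\eqref{eq:incomplete}, the contribution of $\tu_j$ differs from the $j$-th term of~\eqref{eq:main} by a smooth function when $\Re z+j>0$. This difference is holomorphic in $z$ on $\{\Re z+j<\frac n2\}$, so the same holds for all $z$ by analytic continuation.

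\begin{step}\label{st:GJMS}
For $k\in\N$, the operator~\eqref{eq:GJMS} satisfies $P_kK_k\equiv1$.
\end{step}

Off the diagonal, we may use $\Phi_k(\cdot,\cdot,y)$ as the extension in~\eqref{eq:GJMS}, since only one-sided derivatives in $\rho$ are needed. By Step~\ref{st:harm}, the kernel of $P_kK_k$ then agrees off the diagonal with
\[
\Gamma(k)^{-1}\tD^{k-1}\big(t^{k-\frac n2-2}\Psi_k\big)\big|_{t=1,\,\rho=0},
\]
which is smooth on all of $M\times M$. Thus $P_kK_k$ is the sum of a smoothing operator and a \psido\ whose kernel is supported on the diagonal. The latter is a differential operator. It has order $0$ and principal symbol $1$, so it is the identity.

\begin{step}\label{st:Poisson}
Let $z$ be admissible, $s=\frac n2+z$, and $f\in C^\infty(M)$. With $\rho=-\frac12r^2$, set
\[
u=\frac{4^{-z}}{\Gamma(z)}\,r^s\int_M\Phi_{-z}(x,\rho,y)f(y)\,v_g(y),
\]
and extend $u$ by zero to the interior of $Z$. Then $u=r^{n-s}F+r^sH$, where $F,H\in C^\infty(Z)$ and
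\[
F|_M=f,\qquad H|_M=4^{-z}\frac{\Gamma(-z)}{\Gamma(z)}K_{-z}f .
\]
\end{step}

Put $\eta=\frac14r^2$. By~\eqref{eq:U}, the integral over $M$ equals
\[
I=\int_0^1\tau^{-z-1}e^{-\eta/\tau}U_f\,d\tau .
\]
Write $U_f=\sum_{l<J}\tau^lU_l(x,\rho)+\tau^JU^{(J)}$, and choose a smooth function $F_0$ with Taylor series $\sum_l\Gamma(z-l)\eta^lU_l$ at $r=0$. We apply~\eqref{eq:incomplete} with $\lambda=l-z\notin\N_0$. As $J$ is arbitrary, we see that $H_0=I-\eta^{-z}F_0$ is smooth up to $r=0$. Moreover, for large $J$ and at $r=0$,
\[
F_0=\Gamma(z)f,\qquad H_0=\sum_{l<J}\frac{U_l}{l-z}+\int_0^1\tau^{J-z-1}U^{(J)}d\tau=\Gamma(-z)K_{-z}f .
\]
The last equality is the analytic continuation of~\eqref{eq:K}. Since $r^s\eta^{-z}=4^zr^{n-s}$, the claim follows.

\begin{step}\label{st:scat}
If $z$ is admissible, then $P_z\equiv K_{-z}$.
\end{step}

Set $\mathcal P=\Delta_{g_+}-s(n-s)$. By~\eqref{eq:cone} and Step~\ref{st:harm}, we have $\mathcal Pu=\int_M\Psi(\cdot,y)f(y)v_g(y)$, where
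\[
\Psi=4^{-z}\Gamma(z)^{-1}r^{s+2}\Psi_{-z}\in r^{s+2}C^\infty(Z\times M).
\]
For $h\in C^\infty(M)$ and $i\geq1$,
\[
\mathcal P(r^{s+i}h)=-i(2z+i)\,r^{s+i}h\mod r^{s+i+1}C^\infty,
\]
and $2z+i\neq0$. By induction and Borel's lemma, there is $\Theta_1\in r^{s+2}C^\infty(Z\times M)$ such that $\Psi-\mathcal P\Theta_1$ vanishes to infinite order at $r=0$. We apply the right inverse of Proposition~\ref{prop:GZ} to this remainder, with $y$ as a parameter, and add the result to $\Theta_1$. This gives $\Theta\in r^sC^\infty(Z\times M)$ with $\mathcal P\Theta=\Psi$.

Then $u-\int_M\Theta(\cdot,y)f(y)v_g(y)$ is the exact solution in Proposition~\ref{prop:GZ}(2). By Step~\ref{st:Poisson}, the operator $S(s)$ differs from $4^{-z}\Gamma(-z)\Gamma(z)^{-1}K_{-z}$ by the operator with the smooth kernel $-(r^{-s}\Theta)|_{r=0}$. This proves the claim.

\begin{step}
End of the proof.
\end{step}

By Steps~\ref{st:K} and~\ref{st:scat}, the homogeneous symbols of $P_z$ extend to entire functions of $z$, and the resulting operator is $K_{-z}$ for every $z\in\C$. If $z\in i\R\setminus\{0\}$, then $z$ and $-z$ are both admissible, and Proposition~\ref{prop:GZ}(3) gives $K_{-z}K_z\equiv1$. The homogeneous symbols of $K_{-z}K_z$ are entire, so this identity holds for all $z$. Thus $K_z\equiv P_{-z}$ is a parametrix for $P_z$, and its kernel has the expansion~\eqref{eq:main} by Step~\ref{st:K}. For $k\in\N$, Step~\ref{st:GJMS} shows that $K_{-k}$ agrees with the operator~\eqref{eq:GJMS} modulo smoothing operators, so the two definitions of $P_k$ are consistent. This completes the proof of Theorem~\ref{thm:main}. \qed

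\begin{remark}
By~\eqref{eq:K}, we have $K_{-k}f=(-\partial_\tau)^kU_f|_{\tau=\rho=0}$. This is a differential operator, so it is equal to $P_k$. Hence, as $\tau\to0^+$,
\[
\int_ME(\tau,x,0,y)f(y)\,v_g(y)\sim f(x)+\sum_{k\geq1}\frac{(-\tau)^k}{k!}P_kf(x).
\]
In other words, the formal ambient heat kernel, restricted to $M$ and multiplied by $4\pi\tau$, is the exponential generating function of the GJMS operators.
\end{remark}

\section{Vector Bundles and Conformal Powers of the Dirac Operator}\label{sec:Dirac}
Let $\mathcal E$ be a vector bundle over $\tilde\cG$ with a connection whose curvature is annihilated by $T$. Let $L=-\tn^A\tn_A+\mathcal V$, where $\mathcal V$ is an endomorphism such that $\tn_T\mathcal V=-2\mathcal V$. Since $\tilde R(T,\cdot)=0$, the examples include the ambient tensor bundles, which restrict to tractor bundles, as well as the ambient Hodge Laplacian and the square of the ambient Dirac operator.

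We identify the fibers along the orbits of $T$ by parallel transport. The relations~\eqref{eq:sl2} then hold for $L$ and $\tn_T$. Hence~\eqref{eq:GJMS}, with $L$ in place of $\tD$, defines operators $P_k^L$ on $\mathcal E|_M$. The Hadamard coefficients $\tu_j(X,Y)$ of $L$ take values in $\operatorname{Hom}(\mathcal E_Y,\mathcal E_X)$, with $\tu_0(Y,Y)=\mathrm{Id}$. Proposition~\ref{prop:hom} and Steps~\ref{st:harm}--\ref{st:GJMS} use only~\eqref{eq:sl2} and the transport equations, so their proofs apply unchanged. We obtain the following result.

\begin{theorem}
For $k\in\N$, the Green function of $P_k^L$ is given by~\eqref{eq:main} with $z=k$, where the $\tu_j$ are the Hadamard coefficients of $L$.
\end{theorem}

Assume now that $M$ is spin. Let $\mathcal E$ be the ambient spinor bundle, with the convention $v\cdot v=-\tilde g(v,v)$. Let $\tilde D$ be the ambient Dirac operator and $L=\tilde D^2$. Clifford multiplication $\bT$ by $T$ satisfies
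\[
\bT^2=-Q,\qquad \tilde D\bT+\bT\tilde D=-N-2\tn_T,\qquad [L,\bT]=-2\tilde D .
\]
Over $M$, the bundle $\mathbb S=\ker\bT=\operatorname{im}\bT$ is the spinor bundle of $g$. The above relations give, for $k\in\N_0$,
\[
\tilde D^{2k+1}\bT=-\bT\tilde D^{2k+1}-(N+2\tn_T+2k)L^k,
\]
and the last term vanishes on sections of degree $k-\frac n2-1$. A homogeneous section $\psi$ with $\bT\psi|_{\cG}=0$ has the form $\bT\varphi$. Therefore, for $\psi$ of degree $k-\frac n2$, the formula
\[
D_{2k+1}\big(\bT\psi|_M\big)=-\bT\tilde D^{2k+1}\psi\big|_M
\]
defines a differential operator on $\mathbb S$. As $\bT$ anticommutes with Clifford multiplication by vectors tangent to $M$, its principal symbol is that of the $(2k+1)$-th power of the Dirac operator of $g$. This ambient construction of the conformal powers of the Dirac operator goes back to Holland-Sparling~\cite{HS}.

\begin{theorem}
For $k\in\N_0$, the Green function of $D_{2k+1}$ has the expansion
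\[
-\frac{(4\pi)^{-\frac n2}}{2\,k!}\sum_{j\geq0}\phi_{k+j-\frac n2}\big(\sigma(x,y)\big)\,\bT_x\,\tu_j(x,y)\big|_{\mathbb S_y},
\]
where the $\tu_j$ are the Hadamard coefficients of $\tilde D^2$.
\end{theorem}

\begin{proof}
The operator $\mathcal B=\tau\tilde D+\frac12\bT$ commutes with $\partial_\tau+L$. Thus $\mathcal B\cK$ is a formal solution of the form~\eqref{eq:formal}, and its coefficient $v_0$ equals $\frac12\bT_Y$ at $X=Y$. By uniqueness, $\mathcal B\cK=\frac12\cK\bT_Y$. Since $\mathcal B\,e^{-Q/4\tau}=e^{-Q/4\tau}\tau\tilde D$, it follows that, for $y\in M$,
\[
\tilde D\Big(e^{-\sigma/\tau}\sum_j\tau^j\tu_j(\cdot,y)\big|_{\mathbb S_y}\Big)=0 .
\]
As in Step~\ref{st:harm}, we deduce that $\tilde D(t^{k-\frac n2}\Phi_k|_{\mathbb S_y})$ extends smoothly across $\mathcal D$.

Let $K$ be the operator with kernel $-\frac1{2\,k!}\bT_x\Phi_k|_{\mathbb S_y}$ at $\rho=0$. The coefficient $\tu_0$ is a scalar function times the parallel transport $\Pi$ along $c$. Moreover, $\tn T=\mathrm{Id}$ gives $T_X=\Pi T_Y+\dot c(1)$. Hence $\bT_x\tu_0|_{\mathbb S_y}$ is Clifford multiplication by $x-y$, up to $O(|x-y|^2)$. In particular, the kernel of $K$ is locally integrable, even for $k=0$. It has the stated expansion by~\eqref{eq:incomplete}.

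In the oscillatory integral of Step~\ref{st:K}, an integration by parts replaces the factor $x-y$ by $-2i\tau b^{-1}\xi$. Thus $K$ is a \psido\ of order $-2k-1$, and its principal symbol is Clifford multiplication by
\[
-\frac1{2\,k!}\int_0^\infty\tau^{k-1}(-2i\tau\xi)\,e^{-\tau|\xi|_g^2}\,d\tau=i\,|\xi|_g^{-2k-2}\,\xi .
\]
This is the inverse of the principal symbol of $D_{2k+1}$. By the first paragraph, the kernel of $D_{2k+1}K$ agrees off the diagonal with a smooth kernel. The argument of Step~\ref{st:GJMS} then gives $D_{2k+1}K\equiv1$.
\end{proof}

\end{document}
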